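# Sharp rates for the Euler particle scheme with singular interaction kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Euler–Maruyama particle approximation of $\partial_tu=\Delta u-\nabla\cdot(u\,K*u)$ for singular $K$. For Coulomb-type kernels, Cazacu proved an $L^1\cap L^\infty$ error of order $N^{-1/(2d+2)}+N^{d/(2d+2)}h^{1/2}$, up to small losses in the exponents. We improve that theorem under the same hypotheses, and we remove the coupling between $N$ and $h$. For independent initial data and positive times we obtain $N^{-2/(d+4)+\kappa}+h$ for every $\kappa>0$. We also show that either the mollifier or the cut-off can be dropped from the scheme. For Coulomb-type kernels in dimensions 2 and 3, bounded observables converge at the rate $N^{-1/2}+h$ at every positive time before blow-up. For the planar Keller–Segel and Navier–Stokes equations we prove a matching lower bound.

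## 1. Introduction

### 1.1 Setting

Fix $d\ge1$ and $r\in[1,\infty]$. Write
$$\|f\|=\|f\|_{L^1}+\|f\|_{L^r},\qquad \|f\|_*=\sup_{\|\varphi\|\le1}\int|f\varphi|,\qquad \mathbb E_m[Y]=(\mathbb E|Y|^m)^{1/m},$$
and let $[\cdot]_\zeta$ be the Hölder seminorm. Throughout we assume:

**(K)** $K:\mathbb R^d\to\mathbb R^d$ is Borel, $\|K\|_*<\infty$, and $[K*f]_\zeta\le C\|f\|$ for some $\zeta\in[0,1]$.

Assumption $(A_K)$ of [1] implies (K) with $\zeta>0$. For $\zeta=0$ the last condition is automatic, so every $K\in L^1+L^\infty$ is allowed with $r=\infty$.

Let $g_t$ be the kernel of $P_t=e^{t\Delta}$, and let $u_0$ be a probability density. Let $u$ be a mild solution on $[0,T]$ with $\sup_t\|u_t\|<\infty$:
$$u_t=P_tu_0+\mathcal D_t(bu),\qquad b_t=K*u_t,\qquad \mathcal D_tf=-\int_0^t\nabla\cdot P_{t-s}f_s\,ds.$$
Put $A_*=\sup_t\|b_t\|_\infty$, $\Gamma_t=g_{2t}$ and $U_t=\Gamma_t*u_0$.

The cut-off $F:\mathbb R^d\to\mathbb R^d$ is bounded and Lipschitz, with $F(x)=x$ for $|x|\le A$, where $A\ge A_*$. The mollifier is $V_\varepsilon=\varepsilon^{-d}V(\cdot/\varepsilon)$, where $V\in C_c^\infty$ is a probability density. Set $K_\varepsilon=K*V_\varepsilon$ for $0<\varepsilon\le1$, and $K_0=K$.

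For $0<h\le1$ let $t_n=nh$ and $\tau_s=h\lfloor s/h\rfloor$. The scheme is
$$X^i_t=X^i_0+\int_0^tB_{\tau_s}(X^i_{\tau_s})\,ds+\sqrt2\,W^i_t,\qquad B_t=F(K_\varepsilon*\mu_t),\qquad \mu_t=\frac1N\sum_{i=1}^N\delta_{X_t^i}.$$
The $W^i$ are independent Brownian motions, independent of the initial data. The density of $X_t^i$ is denoted by $u^i_t$.

For $\varepsilon=N^{-\alpha}$ this is the scheme of [1], whose assumption on the initial data is:

**(I)** For every $m$, both $\mathbb E|X_0^i|^m$ and $\mathbb E\|V_\varepsilon*\mu_0\|^m$ are bounded uniformly in $N$ and $i$.

### 1.2 Previous results

Let $\chi_r=d(1-2/r)_+$. Under $(A_K)$, (I) and $0<\alpha<1/(d+\chi_r)$, the main theorem of Cazacu [1] states that, for every $\kappa>0$,
$$\mathbb E_m\Big[\sup_{t\le T}\|V_\varepsilon*\mu_t-u_t\|\Big]\lesssim \mathbb E_m\big[\|V_\varepsilon*\mu_0-u_0\|\big]+N^{-\alpha\zeta+\kappa}+N^{-\frac{1-\alpha(d+\chi_r)}2+\kappa}+N^{\alpha d(1-\frac1r)}h^{\frac\zeta2}.\tag{1.1}$$
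The same rate is given there for the density of one particle. The rate in $N$ goes back to Olivera, Richard and Tomašević [2], who later removed the cut-off for Keller–Segel on the torus [3].

The other closest results are the following.

- For small $K\in L^k$ with $k>d$, and with confinement, Cazacu, Richard and Tomašević [4] obtain $N^{-\alpha}+N^{-(1-\alpha d)/2+\kappa}$ in continuous time, uniformly in time. This is at best $N^{-1/(d+2)+\kappa}$, and it excludes Coulomb kernels.
- For mollified Coulomb-type forces, Hu, Yang, Chen and Zhang [5] obtain trajectory errors down to $N^{-(1-(d-2)\alpha)/2+\kappa}$, relative to the mollified mean-field dynamics. Huang and Liu [6] treat a time-discrete Keller–Segel scheme with blob size $N^{-1/(d(d+1))}\log N$.
- Entropy and energy methods treat unregularised continuous-time systems under structural assumptions on $K$ [7–10].
- For regular coefficients, Frikha and Song [11] obtain the weak error $N^{-1}+h$.

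### 1.3 New results

Let $\eta=h+\varepsilon^2$ and $v=|\int xV(x)\,dx|$. The deterministic part of our error is
$$\omega(t)=v\varepsilon+\frac{\eta\,\ell(t)}{(t+\eta)^{(1-\zeta)/2}},\qquad \ell(t)=\begin{cases}1,&\zeta>0,\\ \log(2+t/\eta),&\zeta=0.\end{cases}$$
We always have $c\eta\le\omega(t)\le C(v\varepsilon+\eta^{(1+\zeta)/2})$. If $v=0$ and $\zeta>0$, then $\omega(t)=O(h+\varepsilon^2)$ for fixed $t>0$.

Constants never depend on $N$, $h$ or $\varepsilon$. When $\varepsilon=N^{-\alpha}$, they may depend on $\alpha$, $m$ and $\kappa$.

**Theorem 1 (strong norm).** Let $\varepsilon=N^{-\alpha}$ with $0<\alpha<1/d$. Let $m\ge1$ and $\kappa>0$, and put $\sigma_N=N^{-(1-\alpha d)/2+\kappa}$.

**(a)** Under (I),
$$\mathbb E_m\Big[\sup_{t\le T}\|V_\varepsilon*\mu_t-u_t\|\Big]\le C\mathcal E,\qquad \mathcal E:=\mathbb E_m\big[\|V_\varepsilon*\mu_0-u_0\|\big]+N^{-\alpha}+\sigma_N+h^{\frac{1+\zeta}2}.$$
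If also every $X_0^i$ has density $u_0$ and $m>d$, then $|u_t^i-u_t|\le C\mathcal E\,(U_t+U_t^{1-1/m})$ almost everywhere.

**(b)** Let the $X_0^i$ be i.i.d. with density $u_0$, and let $u_0$ have moments of all orders. There is a random variable $R$, not depending on $m$ or $\kappa$, such that $\mathbb E_m[R]\le C\sigma_N$ and
$$\|V_\varepsilon*(\mu_t-u_t)\|\le R+C\omega(t)\qquad\text{for all }t\le T.$$
In particular, if $v=0$, $\zeta>0$ and $\alpha=1/(d+4)$, then for each $t_*>0$,
$$\mathbb E_m\Big[\sup_{t_*\le t\le T}\|V_\varepsilon*\mu_t-u_t\|\Big]\le C_{t_*}\big(N^{-\frac2{d+4}+\kappa}+h\big).\tag{1.2}$$

Every term of $\mathcal E$ is at most the corresponding term of (1.1). The time-step error has a higher order and no longer grows with $N$.

The second theorem holds for every $\varepsilon\in[0,1]$, including the unmollified scheme. Define
$$\mathcal W_t=\sup_{\phi\text{ Borel},\ |\phi|\le1}\mathbb E\,|\langle\mu_t-u_t,\phi\rangle|,\qquad \Theta_N=\frac{1+|K_\varepsilon(0)|}N+\Big\|\min\Big(\frac{|K_\varepsilon|^2}N,\,|K_\varepsilon|\Big)\Big\|_*.$$

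**Theorem 2 (observables and the one-particle law).** Let $A>A_*$, and let the $X_0^i$ be i.i.d. with density $u_0$. For all $t\le T$,
$$\mathcal W_t\le C\big(N^{-1/2}+\Theta_N+\omega(t)\big),\qquad \|u_t^i-u_t\|_{L^1}\le C\big(\Theta_N+\omega(t)\big).$$

No sign, symmetry, smallness or divergence condition is imposed on $K$.

**Corollary 3 (no cut-off).** Let $\varepsilon=N^{-\alpha}$ with $0<\alpha<1/d$, and take initial data as in Theorem 1(b). There is $\eta_0>0$ such that, for $\eta\le\eta_0$, the conclusions of Theorems 1(b) and 2 hold with $F=\mathrm{id}$.

Call $K$ *Coulomb-type* if $d\ge2$, $K$ is odd, and $|K(x)|+|x||\nabla K(x)|\le C|x|^{1-d}$ for $x\neq0$. This includes the Keller–Segel kernel of any strength and the Biot–Savart kernel.

**Corollary 4.** Let $K$ be Coulomb-type, $r=\infty$, and $V$ even. Then (K) holds for every $\zeta<1$, so (1.2) applies. Under the hypotheses of Theorem 2, the following bounds hold for fixed $t>0$.

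| Dimension | Mollification | $\mathcal W_t$ | $L^1$ error of $u_t^i$ |
|---|---|---|---|
| $2$ | none | $N^{-1/2}+h$ | $N^{-1}\log(2N)+h$ |
| $3$ | none | $N^{-1/2}+h$ | $N^{-1/2}+h$ |
| $d\ge3$ | $\varepsilon=N^{-1/d}$ | $N^{-1/2}+N^{-2/d}+h$ | $N^{-2/d}+h$ |

For $d=2,3$, the bound $\mathcal W_t\lesssim N^{-1/2}+h$ holds for all $\varepsilon\le N^{-1/4}$.

For comparison, the rates of [1] are $N^{-1/6}$ for $d=2$ and $N^{-1/8}$ for $d=3$. They require $h$ to be about $N^{-1}$ or smaller.

**Proposition 5 (lower bounds).**

1. One always has $\mathcal W_t\ge(8N)^{-1/2}$.
2. No choice of $\alpha\in(0,1/d)$ improves the exponent $2/(d+4)$ in (1.2), even for $K=0$.
3. Let $d=2$, $r=\infty$ and $\varepsilon=0$. Let $K(x)=(\chi_1x+\chi_2x^\perp)/|x|^2$ with $(\chi_1,\chi_2)\ne0$, and $K(0)=0$. Assume the hypotheses of Theorem 2 and $\int|x|^2u_0<\infty$. Then for all $N$ and all small $h$ with $T/h\in\mathbb N$,
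$$c\,(N^{-1/2}+h)\le\mathcal W_T\le C\,(N^{-1/2}+h).$$

Our constants depend on $T$. We do not treat the system with neither mollifier nor cut-off, and we do not claim that $\Theta_N$ is optimal.

**Methods and credit.** Theorem 1 builds on the semigroup approach of [1, 2] and on Gaussian-weighted Duhamel estimates as in [12]. For linear equations, order one in $h$ is due to Talay and Tubaro [13] for smooth coefficients. For the order $(1+\zeta)/2$ with Hölder drift, see [14].

Theorem 2 uses relative entropy and conditional laws, in the spirit of [7, 15]. Its main new ingredient is Lemma 11, which linearises a singular interaction with a remainder that is linear in the entropy per particle.

## 2. Duhamel formula and consistency

Let $L=\sup|F|$. For $|a|\le L$, $0<t\le T$, $0\le j\le2$ and $k\le3$, the Gaussian satisfies
$$|x|^j|\nabla^kg_t(x-ta)|\le Ct^{(j-k)/2}\Gamma_t(x).\tag{2.1}$$
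Also $\Gamma_{t-s}*U_s=U_t$ and $\|U_t\|\le\|u_0\|$.

To differentiate $\mathcal D_tf$, put the derivatives on the heat kernel for $s<t/2$, and on $f_s$ for $s>t/2$. For $k=0,1,2$ this gives
$$t^{k/2}|\nabla^k\mathcal D_tf|\le C\int_0^t(t-s)^{-1/2}\,\Gamma_{t-s}*\big(|f_s|+s^{k/2}|\nabla^kf_s|\big)\,ds.\tag{2.2}$$

**Lemma 6 (Gronwall).** Let $f\ge0$ be bounded and let $a,a'\ge0$ be constants. If
$$f(t)\le a+a'\omega(t)+C\int_0^t(t-s)^{-1/2}\big(f(s)+f(\tau_s)\big)\,ds,$$
then $f(t)\le C'(a+a'\omega(t))$.

*Proof.* First suppose that the forcing term is nondecreasing. Multiply by $e^{-pt}$, take the supremum over $[0,t']$, and absorb the integral by choosing $p$ large. This bounds $f(t')$ by a multiple of the forcing at $t'$.

In general, $\omega_0(t)=v\varepsilon+\eta\ell(t)$ is nondecreasing and $\omega_0\le C\omega$. Since $\tau_s+\eta\ge s$, we have $\omega(s)+\omega(\tau_s)\le Cs^{-1/2}\omega_0(t)$ for $s\le t$. Hence the first case applies to $(f-a'\omega)_+$, with forcing $a+Ca'\omega_0$. ∎

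### 2.1 An exact formula for the scheme

Write $\tau=\tau_s$ and $\theta=s-\tau_s$. For vector fields $|a_t|\le L$ and finite signed measures $\lambda_t$, define the flux
$$J_s[a,\lambda](x)=\int a_\tau(y)\,g_\theta\big(x-y-\theta a_\tau(y)\big)\,\lambda_\tau(dy).$$
By (2.1), for $|a|,|a'|\le L$,
$$|a\,g_\theta(x-\theta a)-a'g_\theta(x-\theta a')|\le C|a-a'|\,\Gamma_\theta(x).\tag{2.3}$$
Consequently
$$|J_s[a,\lambda]|\le C\Gamma_\theta*|\lambda_\tau|,\qquad |J_s[a,\lambda]-J_s[a',\lambda]|\le C\|a_\tau-a'_\tau\|_\infty\,\Gamma_\theta*|\lambda_\tau|.\tag{2.4}$$

Let $\phi$ be bounded and Borel. For $t_n<t$, put $t'=t\wedge t_{n+1}$ and $a=B_{t_n}(X^i_{t_n})$. Perform the deterministic displacement $(t'-t_n)a$ first, and then apply Itô's formula to the Brownian displacement:
$$\begin{aligned}P_{t-t'}\phi(X^i_{t'})-P_{t-t_n}\phi(X^i_{t_n})={}&\int_{t_n}^{t'}a\cdot\nabla P_{t-t_n}\phi\big(X^i_{t_n}+(s-t_n)a\big)\,ds\\&+\sqrt2\int_{t_n}^{t'}\nabla P_{t-s}\phi\big(X_s^i+(t'-s)a\big)\cdot dW^i_s.\end{aligned}$$
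When $t'=t$, the endpoint is reached by bounded martingale convergence. Summing over $n$ gives
$$\delta_{X^i_t}=P_t\delta_{X_0^i}+\mathcal D_tJ[B,\delta_{X^i}]+M^i_t,\qquad \langle M_t^i,\phi\rangle=\sqrt2\int_0^t\nabla P_{t-s}\phi(X_s^i+z^i_{s,t})\cdot dW_s^i,\tag{2.5}$$
where $z^i_{s,t}$ is adapted and $|z^i_{s,t}|\le L(t-s)$. With $M_t=\frac1N\sum_iM_t^i$, we obtain
$$\mu_t=P_t\mu_0+\mathcal D_tJ[B,\mu]+M_t.\tag{2.6}$$

By (2.4) and (2.5), each $M^i_t$ is a signed measure of total variation at most $C$. The stochastic integrals are centred and orthogonal, so
$$\mathbb E\langle M_t,\phi\rangle=0,\qquad \mathbb E\langle M_t,\phi\rangle^2\le C\|\phi\|_\infty^2/N.\tag{2.7}$$

Suppose $X^i_0$ has density $u_0$. Taking expectations in (2.5) gives
$$u^i_t\le CU_t+C\int_0^t(t-s)^{-1/2}\,\Gamma_{t-\tau}*u^i_\tau\,ds.$$
The ratio $u_t^i/U_t$ is bounded, by induction over the time steps. Lemma 6 then gives
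$$u^i_t\le CU_t.\tag{2.8}$$

### 2.2 Regularity of the solution

**Lemma 7.** For $0<t\le T$ and $k=1,2$,
$$\|\nabla^ku_t\|\le Ct^{-k/2},\qquad |u_t|+\sqrt t\,|\nabla u_t|\le CU_t,\qquad \|\nabla^kb_t\|_\infty\le Ct^{-(k-\zeta)/2}.$$
For $0\le s<t\le T$,
$$\|b_t-b_s\|_\infty\le C\min\big((t-s)^{\zeta/2},\ (t-s)s^{-1+\zeta/2}\big).$$

*Proof.* Consider the norm $\sup_{t\le T_0}\sum_{k\le2}t^{k/2}\|\nabla^kw_t\|$. By (2.2), Leibniz's rule and (K), the bilinear map $(w,w')\mapsto\mathcal D(w\,K*w')$ has norm at most $C\sqrt{T_0}$. Picard iteration started from any $u_s$ therefore gives a solution bounded in this norm, with $T_0$ depending only on $\sup_t\|u_t\|$. Mild solutions bounded in $\|\cdot\|$ are unique by Lemma 6. This proves the first estimate.

It follows that $[\nabla^kb_t]_\zeta\le Ct^{-k/2}$ for $k\le2$. The third estimate follows by applying
$$\|\nabla f\|_\infty\le C\big(t^{(\zeta-1)/2}[f]_\zeta+t^{\zeta/2}[\nabla f]_\zeta\big)$$
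to $f=b_t$ and $f=\nabla b_t$.

By (2.2) and $\|\nabla b_s\|_\infty\le Cs^{-1/2}$, the map $w\mapsto P_tu_0+\mathcal D_t(bw)$ is a contraction for the norm
$$\sup_{t,x}e^{-pt}\,\frac{|w_t|+\sqrt t\,|\nabla w_t|}{U_t}$$
when $p$ is large. Its fixed point is $u$, by uniqueness for the linear equation in $L^\infty_tL^1_x$. This proves the second estimate.

Finally,
$$b_t-b_s=(P_{t-s}-1)b_s-\int_s^tK*\big(\nabla\cdot P_{t-\sigma}(b_\sigma u_\sigma)\big)\,d\sigma.$$
The first term is bounded by $C(t-s)^{\zeta/2}$, and also by $C(t-s)\|\nabla^2b_s\|_\infty$. The second is bounded by $C(t-s)^{1/2}$, and also by $C(t-s)s^{-1/2}$. ∎

### 2.3 Consistency

Put $\beta_t=K_\varepsilon*u_t$. Since $|\beta_t|\le A_*$, we have $F(\beta_t)=\beta_t$.

**Lemma 8.** For every $\varepsilon\in[0,1]$,
$$u_t=P_tu_0+\mathcal D_tJ[\beta,u]+E_t,\qquad |E_t|\le C\omega(t)U_t.$$

*Proof.* Let $\rho(s)=v\varepsilon s^{-1/2}+\eta(s+\eta)^{-1+\zeta/2}$. Then $\int_0^t(t-s)^{-1/2}\rho(s)\,ds\le C\omega(t)$. This is immediate for $t\le\eta$, and follows by splitting the integral at $t/2$ otherwise. By (2.2), it suffices to prove
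$$|J_s[\beta,u]-b_su_s|\le C\rho(s)U_s.\tag{2.9}$$

*Mollification.* If $s\le2\eta$, then $\|\beta_\tau-b_\tau\|_\infty\le C\eta^{\zeta/2}\le C\rho(s)$. If $s>2\eta$, then $\tau\ge s/2$, and Taylor's formula gives
$$\|\beta_\tau-b_\tau\|_\infty\le v\varepsilon\|\nabla b_\tau\|_\infty+C\varepsilon^2\|\nabla^2b_\tau\|_\infty\le C\rho(s).$$
By (2.4), we may therefore replace $\beta$ by $b$ in (2.9).

*One time step.* Define
$$w_s(x)=\int g_\theta(x-y-\theta b_\tau(y))\,u_\tau(y)\,dy,$$
and let $D_s=J_s[b,u]-b_sw_s$. Thus
$$D_s(x)=\int\big(b_\tau(y)-b_s(x)\big)\,g_\theta(x-y-\theta b_\tau(y))\,u_\tau(y)\,dy.$$
If $\tau=0$, the Hölder bounds on $b$ and (2.1) give $|D_s|\le Ch^{\zeta/2}U_s$.

If $\tau\ge h$, Lemma 7 gives
$$b_\tau(y)-b_s(x)=\nabla b_\tau(x)(y-x)+O\big(\tau^{-1+\zeta/2}(|x-y|^2+h)\big).$$
The remainder contributes at most $Ch\tau^{-1+\zeta/2}U_s$. In the linear term, removing the shift $\theta b_\tau(y)$ from the Gaussian costs at most $C\theta\|\nabla b_\tau\|_\infty U_s$, by (2.1). What remains is
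$$\nabla b_\tau(x)\int(y-x)\,g_\theta(x-y)\,u_\tau(y)\,dy=2\theta\,\nabla b_\tau(x)\,P_\theta\nabla u_\tau(x),$$
which is at most $Ch\tau^{-1+\zeta/2}U_s$ by Lemma 7. In all cases, therefore, $|D_s|\le Ch(\tau+h)^{-1+\zeta/2}U_s$.

Within the step we have $\partial_sw=\Delta w-\nabla\cdot J[b,u]$ and $w_\tau=u_\tau$. Hence $R_s=J_s[b,u]-b_su_s$ satisfies
$$R_s=D_s+b_s(w_s-u_s)=D_s-b_s\int_\tau^s\nabla\cdot P_{s-\sigma}R_\sigma\,d\sigma.$$
Apply Gronwall's lemma on this step to the bounded function $\sup_x|R_s|/U_s$. We get
$$|R_s|\le Ch(s+h)^{-1+\zeta/2}U_s\le C\rho(s)U_s.\qquad∎$$

## 3. Proof of Theorem 1

In this section $\varepsilon=N^{-\alpha}$. We may assume that $\kappa$ is small enough that $\sigma_N\le1$. We use the auxiliary kernel
$$G(x)=\prod_{j=1}^d\frac1{2\varepsilon}e^{-|x_j|/\varepsilon},$$
which is the fundamental solution of $\mathcal L=\prod_j(1-\varepsilon^2\partial_j^2)$. For $Q\in\{V_\varepsilon,G\}$ we have
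$$Q+\varepsilon|\nabla Q|\le CG,\qquad G\le\varepsilon^{-d},\qquad G\le C\,G*V_\varepsilon.\tag{3.1}$$

We also use the Burkholder–Davis–Gundy inequality in $L^q$ spaces [16]. For $1<q,m<\infty$, an adapted integrand $H$, and any $\sigma$-finite measure in $x$,
$$\mathbb E_m\Big[\Big\|\int H_s(x)\cdot dW_s\Big\|_{L^q}\Big]\le C_{q,m}\,\mathbb E_m\Big[\Big\|\Big(\int|H_s(x)|^2ds\Big)^{1/2}\Big\|_{L^q}\Big].\tag{3.2}$$
The constant does not depend on the dimension of $W$.

**Lemma 9.** Under (I), $\mathbb E_m[\sup_t\|Q*M_t\|]\le C\sigma_N$ for $Q\in\{V_\varepsilon,G\}$. For initial data as in Theorem 1(b), condition (I) holds and $\mathbb E_m[\|G*(\mu_0-u_0)\|]\le C\sigma_N$.

*Proof.* It suffices to treat large $m$. Put $f_t=Q*M_t$ and $Z=1+\sup_t\|G*\mu_t\|$. Note that $Z\le C\varepsilon^{-d}$.

*Fixed time.* By (2.1) and (3.1), for $|z|\le L\sigma$,
$$|\nabla P_\sigma Q(x-z)|\le C(\sigma+\varepsilon^2)^{-1/2}\,\Gamma_\sigma*G(x),\qquad \Gamma_\sigma*G\le C(\sigma+\varepsilon^2)^{-d/2}.$$
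The quadratic variation $S_t(x)$ of the stochastic integral defining $f_t(x)$ therefore satisfies
$$S_t\le\frac CN\int_0^t(t-s+\varepsilon^2)^{-1-d/2}\,\Gamma_{t-s}*G*\mu_s\,ds.$$
For finite $q\in[2,2r]$, this gives $\|S_t\|_{L^{q/2}}\le CZ/(N\varepsilon^d)$. By (3.2),
$$\mathbb E_m\big[\|f_t\|_{L^q}\big]\le C(N\varepsilon^d)^{-1/2}\,\mathbb E_m[Z]^{1/2}.\tag{3.3}$$

Let $w(x)=(1+|x|)^{d+1}$. Then
$$\int wS_t\le \frac{C}{N\varepsilon^d}\cdot\frac1N\sum_i\sup_sw(X_s^i).$$
The last average has bounded moments, by (I) and the boundedness of the drift. For $1\le q\le2$ we have $\|f\|_{L^q}\le C\|f\|_{L^2(w)}$. So (3.2) in $L^2(w)$ extends (3.3) to these $q$.

If $r=\infty$, we use that $M_t$ has bounded total variation, so that $\|\nabla f_t\|_\infty\le C\varepsilon^{-d-1}\le CN^2$. Averaging over balls of radius $N^{-3}$ gives
$$\|f_t\|_\infty\le CN^{-1}+CN^{3d/q}\|f_t\|_{L^q}.$$
Taking $q$ large, we conclude that for every $r\in[1,\infty]$,
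$$\mathbb E_m[\|f_t\|]\le CN^{-\kappa/2}\sigma_N\,\mathbb E_m[Z]^{1/2}.$$

*Supremum in time.* Solve (2.6) for $M_t$. Use $\|Q\|+\|\nabla Q\|\le CN^2$, $\|(P_\sigma-1)Q\|\le C\sqrt\sigma\|\nabla Q\|$ and $\|J_s[B,\mu]\|_{L^1}\le C$. This gives
$$\|f_t-f_{t'}\|\le CN^2\Big(1+\frac1N\sum_i[W^i]_{1/4}\Big)|t-t'|^{1/4}.$$
Restricting $t$ to a grid of mesh $N^{-12}$ thus causes an error $O(N^{-1})$ in $L^m$. The maximum over this grid costs a factor $CN^{12/m}$. For $m\ge24/\kappa$ we obtain
$$\mathbb E_m\big[\sup_t\|f_t\|\big]\le C\sigma_N\,\mathbb E_m[Z]^{1/2}.$$

*Closing the estimate.* By (2.6), (2.4), (3.1) and Lemma 6,
$$Z\le C\big(1+\|V_\varepsilon*\mu_0\|+\sup_t\|G*M_t\|\big).$$
Hence $\mathbb E_m[Z]\le C+C\,\mathbb E_m[Z]^{1/2}$, and so $\mathbb E_m[Z]\le C$. This proves the first claim.

*Initial data.* Let $f=G*(\mu_0-u_0)$. Symmetrisation and the Khintchine–Kahane inequalities give the analogue of (3.2), with
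$$S(x)=N^{-2}\sum_iG(x-X_0^i)^2\le(N\varepsilon^d)^{-1}\,G*\mu_0(x)$$
in place of the quadratic variation. Since $\|G*\mu_0\|\le\|u_0\|+\|f\|$, the fixed-time argument yields
$$\mathbb E_m[\|f\|]\le C\sigma_N\big(1+\mathbb E_m[\|f\|]\big)^{1/2}.$$
Thus $\mathbb E_m[\|f\|]\le C\sigma_N$. Condition (I) follows because $V_\varepsilon\le CG$. ∎

The next lemma avoids a commutator error of order $\varepsilon$.

**Lemma 10.** For finite signed measures,
$$\|V_\varepsilon*\lambda\|\le C\|G*\lambda\|,\qquad \|G*J_s[\beta,\lambda]\|\le C\|G*\lambda_\tau\|.$$

*Proof.* The first bound follows from $V_\varepsilon*\lambda=(\mathcal LV_\varepsilon)*G*\lambda$ and $\|\mathcal LV_\varepsilon\|_{L^1}\le C$.

Let $a$ be a component of $\beta_\tau=V_\varepsilon*b_\tau$. Then $\|(\varepsilon\partial)^{\mathbf k}a\|_\infty\le C_{\mathbf k}$ for every multi-index $\mathbf k$. Write $\lambda=\mathcal Lf$ with $f=G*\lambda$. The identity
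$$a\,\partial^{\mathbf k}f=\sum_{\mathbf j\le\mathbf k}(-1)^{|\mathbf k-\mathbf j|}\binom{\mathbf k}{\mathbf j}\partial^{\mathbf j}\big(f\,\partial^{\mathbf k-\mathbf j}a\big)$$
shows that $a\lambda=\sum_{\mathbf j\in\{0,1,2\}^d}(\varepsilon\partial)^{\mathbf j}(c_{\mathbf j}f)$ with $\|c_{\mathbf j}\|_\infty\le C$. For each such $\mathbf j$, the distribution $(\varepsilon\partial)^{\mathbf j}G$ is a measure of total variation at most $2^d$. Hence, for some constant $C_0$,
$$\|G*(a\lambda)\|\le C_0\|G*\lambda\|.\tag{3.4}$$

Now expand the shifted Gaussian in its Taylor series:
$$J_s[\beta,\lambda]=\sum_{\mathbf k}\frac{(-\theta)^{|\mathbf k|}}{\mathbf k!}\,\partial^{\mathbf k}g_\theta*\big(\beta_\tau^{\mathbf k}\,\beta_\tau\lambda_\tau\big).$$
The $L^2$ norms of the Hermite polynomials give $\|\partial^{\mathbf k}g_\theta\|_{L^1}\le(2\theta)^{-|\mathbf k|/2}\sqrt{\mathbf k!}$, so the series converges in $L^1$. Applying (3.4) repeatedly,
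$$\|G*J_s[\beta,\lambda]\|\le C\sum_{\mathbf k}\frac{(C_0\sqrt\theta)^{|\mathbf k|}}{\sqrt{\mathbf k!}}\,\|G*\lambda_\tau\|\le C\|G*\lambda_\tau\|.\qquad∎$$

**Proof of Theorem 1(b).** Let $e_t=\|G*(\mu_t-u_t)\|$. Since $F(\beta)=\beta$, Lemma 10 gives $\|B_t-\beta_t\|_\infty\le C\min(1,e_t)$. Decompose
$$J[B,\mu]-J[\beta,u]=\big(J[B,\mu]-J[\beta,\mu]\big)+J[\beta,\mu-u].$$
After convolution with $G$, the first term has norm at most $C\min(1,e_\tau)(\|u_\tau\|+e_\tau)\le Ce_\tau$, by (2.4). The second has norm at most $Ce_\tau$, by Lemma 10.

Subtract the formula of Lemma 8 from (2.6) and apply Lemma 6. We get
$$e_t\le C\big(e_0+\sup_s\|G*M_s\|+\omega(t)\big).$$
Lemmas 9 and 10 give the main assertion. If $v=0$, Lemma 7 gives $\|V_\varepsilon*u_t-u_t\|\le C\varepsilon^2/t$, and (1.2) follows. ∎

**Proof of Theorem 1(a).** Let $\tilde\mu=V_\varepsilon*\mu$ and $e_t=\|\tilde\mu_t-u_t\|$. Put
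$$o_s=\sup_{z\in\operatorname{supp}V_\varepsilon}\|b_\tau(\cdot+z)-b_\tau\|_\infty.$$
For $s\ge h$, Lemma 7 gives $o_s\le C\varepsilon s^{-1/2}$. For $s<h$ we have $o_s\le C\varepsilon^\zeta\le C\varepsilon^\zeta h^{1/2}s^{-1/2}$. In both cases,
$$o_s\le C\big(\varepsilon+h^{(1+\zeta)/2}\big)s^{-1/2}.$$

Both $V_\varepsilon*J_s[B,\mu]$ and $J_s[b,\tilde\mu]$ have the form
$$\iint a\,g_\theta(x-y-z-\theta a)\,V_\varepsilon(z)\,dz\,\mu_\tau(dy),$$
with $a=B_\tau(y)$ and $a=b_\tau(y+z)$ respectively. These two values differ by at most $C\min(1,e_\tau+o_s)$. By (2.3) and (2.4),
$$\|V_\varepsilon*J_s[B,\mu]-J_s[b,u]\|\le C\min(1,e_\tau+o_s)\|\tilde\mu_\tau\|+Ce_\tau\le C(e_\tau+o_s).$$

Lemma 8, used with mollification parameter $0$, gives
$$|u_t-P_tu_0-\mathcal D_tJ[b,u]|\le Ch^{(1+\zeta)/2}U_t.\tag{3.5}$$
By (2.6) and Lemma 6, it follows that
$$e^*:=\sup_te_t\le C\big(e_0+\varepsilon+h^{(1+\zeta)/2}+\sup_t\|V_\varepsilon*M_t\|\big).$$
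Lemma 9 now gives $\mathbb E_m[e^*]\le C\mathcal E$.

For the pointwise bound, take expectations in (2.5). Using (3.5), (2.4) and $\|B_\tau-b_\tau\|_\infty\le Ce^*$, we get
$$|u_t^i-u_t|\le C\mathcal EU_t+C\int_0^t(t-s)^{-1/2}\Big(\Gamma_{t-\tau}*|u^i_\tau-u_\tau|+\mathbb E\big[e^*\,\Gamma_{t-\tau}(\cdot-X^i_\tau)\big]\Big)ds.$$
By Hölder's inequality and (2.8), the expectation is at most $C\mathcal E(t-s)^{-d/(2m)}U_t^{1-1/m}$. The resulting time integral converges because $m>d$.

By Jensen's inequality, the weight $\Omega_t=U_t+U_t^{1-1/m}$ satisfies $\Gamma_{t-\tau}*\Omega_\tau\le\Omega_t$. Apply Lemma 6 to the bounded function $\sup_x|u_t^i-u_t|/\Omega_t$. ∎

## 4. Linearising a singular interaction

For $z\in\mathbb R^d$ put
$$\Phi(z)=\min(|z|^2,1),\qquad \Psi(z)=\min(|z|^2,|z|),\qquad \pi(z)=z\,\mathbf 1_{|z|\le1}.$$
Thus $\Phi\le\Psi$ and $\Psi(z)=|\pi(z)|^2+|z-\pi(z)|$.

**Lemma 11.** Let $\nu$ be a probability measure on $\mathbb R^d$. Let $k(x,y)$ be a Borel $\mathbb R^d$-valued kernel with
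$$\int k(x,y)\,\nu(dy)=0,\qquad \sup_x\int|k(x,y)|\,\nu(dy)\le M,\qquad \sup_y\int|k(x,y)|\,\nu(dx)\le M.$$
Suppose the law of $(Y_1,\dots,Y_N)$ has relative entropy at most $H<\infty$ with respect to $\nu^{\otimes N}$. Put
$$\mu=\frac1N\sum_i\delta_{Y_i},\qquad Z_i=\frac1N\sum_{j\ne i}k(Y_i,Y_j),\qquad \Theta=\frac{1+H}N+N\iint\Psi\Big(\frac kN\Big)\,d\nu\,d\nu.$$
Then, with $C$ depending only on $M$,
$$\frac1N\sum_i\mathbb E\,\Phi(Z_i)\le C\Theta.\tag{4.1}$$
Moreover, for every Borel vector field $\psi$ with $|\psi|\le1$,
$$\mathbb E\,\Big|\frac1N\sum_i\psi(Y_i)\cdot\pi(Z_i)-\iint\psi(x)\cdot k(x,y)\,\nu(dx)\,\mu(dy)\Big|\le C\Theta.\tag{4.2}$$

*Proof.* Let $f_j$ be the conditional density of $Y_j$ with respect to $\nu$, given $Y_1,\dots,Y_{j-1}$. Write $f_j=(1+\xi_j)^2$ with $\xi_j=\sqrt{f_j}-1$, and put $p_j=\int\xi_j^2\,d\nu$. The squared Hellinger distance $p_j$ is at most $\int f_j\log f_j\,d\nu$. The chain rule for entropy therefore gives the first of the two bounds
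$$\sum_j\mathbb Ep_j\le H,\qquad f_j\le2+2\xi_j^2.\tag{4.3}$$
Let $S_i(x)=\frac1N\sum_{j<i}k(x,Y_j)$ be the field created by the particles preceding $i$.

*Step 1: the field at an independent point.* We claim that
$$\mathbb E\int\Psi(S_i)\,d\nu\le C\Theta.\tag{4.4}$$
Split $k=k'+k''$ with $k'=k\mathbf 1_{|k|\le N}$. By the definition of $\Theta$,
$$\frac1N\iint|k'|^2\,d\nu\,d\nu+\iint|k''|\,d\nu\,d\nu\le\Theta.$$
Since $\int k'(x,\cdot)\,d\nu=-\int k''(x,\cdot)\,d\nu$, we have $S_i=S^1+S^2+S^3$, where
$$\begin{aligned}S^1(x)&=\frac1N\sum_{j<i}\Big(k'(x,Y_j)-\int k'(x,\cdot)f_j\,d\nu\Big),\\ S^2(x)&=\frac2N\sum_{j<i}\int k'(x,\cdot)\,\xi_j\,d\nu,\\ S^3(x)&=\frac1N\sum_{j<i}\Big(k''(x,Y_j)-\int k''(x,\cdot)\,d\nu+\int k'(x,\cdot)\,\xi_j^2\,d\nu\Big).\end{aligned}$$

For fixed $x$, $S^1(x)$ is a sum of martingale differences. Using (4.3) and $\int|k'(x,y)|^2\nu(dx)\le NM$,
$$\mathbb E\int|S^1|^2d\nu\le\frac1{N^2}\sum_j\Big(2\iint|k'|^2\,d\nu\,d\nu+2NM\,\mathbb Ep_j\Big)\le C\Theta.$$
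By Schur's test, $k'$ defines an operator of norm at most $M$ on $L^2(\nu)$. Hence
$$\mathbb E\int|S^2|^2d\nu\le\frac{4M^2}N\sum_j\mathbb Ep_j\le C\Theta.$$
By (4.3), integrating in $x$ first in the terms that contain $\xi_j^2$,
$$\mathbb E\int|S^3|\,d\nu\le\frac1N\sum_j\Big(3\iint|k''|\,d\nu\,d\nu+2M\,\mathbb Ep_j\Big)\le C\Theta.$$
Since $\Psi(S_i)\le9(|S^1|^2+|S^2|^2+|S^3|)$, this proves (4.4).

*Step 2: the field at the next particle.* The function $S_i$ is determined by $Y_1,\dots,Y_{i-1}$. Using (4.3) and $\Phi\le1$,
$$\frac1N\sum_i\mathbb E\,\Phi(S_i(Y_i))=\frac1N\sum_i\mathbb E\int\Phi(S_i)f_i\,d\nu\le\frac2N\sum_i\mathbb E\Big(\int\Psi(S_i)\,d\nu+p_i\Big)\le C\Theta.\tag{4.5}$$

The variables
$$\psi(Y_i)\cdot\pi(S_i(Y_i))-\int\psi\cdot\pi(S_i)f_i\,d\nu$$
are martingale differences. By (4.5), their average has $L^2$ norm at most $C(\Theta/N)^{1/2}\le C\Theta$. Furthermore,
$$\begin{aligned}\Big|\int\psi\cdot\pi(S_i)f_i\,d\nu-\int\psi\cdot S_i\,d\nu\Big|&\le\int\Big(|\pi(S_i)|\,(2|\xi_i|+\xi_i^2)+|S_i-\pi(S_i)|\Big)d\nu\\&\le\int\Psi(S_i)\,d\nu+2p_i.\end{aligned}$$
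Combining these bounds with (4.3) and (4.4), we obtain
$$\mathbb E\,\Big|\frac1N\sum_i\Big(\psi(Y_i)\cdot\pi(S_i(Y_i))-\int\psi\cdot S_i\,d\nu\Big)\Big|\le C\Theta.\tag{4.6}$$

*Step 3: reversing the order.* Relabelling the particles does not change the entropy. So (4.5) and (4.6) also hold for $S_i'(x)=\frac1N\sum_{j>i}k(x,Y_j)$.

Now $Z_i=S_i(Y_i)+S_i'(Y_i)$, and for all $z,z'$,
$$\Phi(z+z')+|\pi(z+z')-\pi(z)-\pi(z')|\le C\big(\Phi(z)+\Phi(z')\big).$$
Indeed, the second term on the left is at most $3$, and it vanishes when $|z|,|z'|\le\frac12$. This proves (4.1). Finally,
$$\frac1N\sum_i(S_i+S_i')(x)=\frac{N-1}N\int k(x,y)\,\mu(dy).$$
After integration against $\psi\,d\nu$, replacing $\frac{N-1}N$ by $1$ costs at most $M/N$. This proves (4.2). ∎

## 5. Proofs of Theorem 2 and Corollary 3

Both errors in Theorem 2 are bounded, and $\omega\ge c\eta$. We may therefore assume that $\Theta_N\le1$ and that $\eta$ is smaller than a fixed constant.

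**Step 1: the nonlinear Euler scheme.** Define $\bar X$ step by step by
$$d\bar X_t=\bar b_{\tau_t}(\bar X_{\tau_t})\,dt+\sqrt2\,dW_t,\qquad \bar b_t=F(K_\varepsilon*\bar u_t),$$
where $\bar u_t$ is the density of $\bar X_t$ and $\bar u_0=u_0$. As in §2.1, we have $\bar u_t=P_tu_0+\mathcal D_tJ[\bar b,\bar u]$ and $\bar u_t\le CU_t$.

Let $f(t)=\sup_x|\bar u_t-u_t|/U_t$, with $f(0)=0$. Then $\|\bar b_t-\beta_t\|_\infty\le C\|\bar u_t-u_t\|\le Cf(t)$. By (2.4),
$$|J_s[\bar b,\bar u]-J_s[\beta,u]|\le Cf(\tau)U_s.$$
Lemmas 8 and 6 give
$$|\bar u_t-u_t|\le C\omega(t)U_t.\tag{5.1}$$

For small $\eta$, it follows that $\|K_\varepsilon*\bar u_t\|_\infty\le(A+A_*)/2$. Thus $\bar b_t=K_\varepsilon*\bar u_t$, and $F(\bar b_t+z)=\bar b_t+z$ for $|z|\le(A-A_*)/2$. Since $F$ is bounded,
$$|F(\bar b_t(x)+z)-\bar b_t(x)-\pi(z)|\le C\Phi(z)\qquad\text{for all }x,z.\tag{5.2}$$

**Step 2: entropy.** Let $H_n$ be the relative entropy of the law of $(X^i_{t_l})_{i\le N,\,l\le n}$ with respect to the law of $N$ independent copies of $(\bar X_{t_l})_{l\le n}$. Then $H_0=0$.

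At time $t_n$, apply Lemma 11 with
$$\nu=\bar u_{t_n},\qquad Y_i=X^i_{t_n},\qquad k(x,y)=K_\varepsilon(x-y)-\bar b_{t_n}(x).$$
We may take $M=\|K\|_*\|\bar u_{t_n}\|+L\le C$. We may take $H=H_n$, since passing to a marginal decreases entropy. From $\Psi(z+z')\le4\Psi(z)+4\Psi(z')$ we get
$$\Theta\le C(\Theta_N+H_n/N).$$

Let $\Delta_i=B_{t_n}(Y_i)-\bar b_{t_n}(Y_i)$. We have
$$K_\varepsilon*\mu_{t_n}(Y_i)=\bar b_{t_n}(Y_i)+Z_i+\frac{K_\varepsilon(0)-\bar b_{t_n}(Y_i)}N.$$
By (5.2) and the Lipschitz continuity of $F$,
$$|\Delta_i-\pi(Z_i)|+|\Delta_i|^2\le C\big(\Phi(Z_i)+\Theta_N\big).\tag{5.3}$$

The transition laws of both chains are Gaussian with covariance $2hI$, and their means differ by $(h\Delta_i)_i$. The chain rule, (5.3) and (4.1) give
$$H_{n+1}=H_n+\frac h4\sum_i\mathbb E|\Delta_i|^2\le H_n+Ch\,(H_n+N\Theta_N).$$
Hence $H_n\le CN\Theta_N$ for $t_n\le T$. So Lemma 11 applies at every grid time with $\Theta\le C\Theta_N$.

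**Step 3: the linearised error equation.** Let $|\phi|\le1$. For $s<t$ put
$$\Lambda_s(y,a)=a\cdot\nabla P_{t-\tau}\phi(y+\theta a).$$
We have $\theta\le t-\tau$ and $\|\nabla^jP_{t-\tau}\phi\|_\infty\le C(t-\tau)^{-j/2}$. Therefore, for $|a|\le L$,
$$|\Lambda_s|+|\nabla_a\Lambda_s|+|\nabla_a^2\Lambda_s|\le C(t-s)^{-1/2}.$$
By (2.6) and the equation for $\bar u$,
$$\langle\mu_t-\bar u_t,\phi\rangle=\langle\mu_0-u_0,P_t\phi\rangle+\langle M_t,\phi\rangle+\int_0^tI_s\,ds,\tag{5.4}$$
where $I_s=\langle\mu_\tau,\Lambda_s(\cdot,B_\tau(\cdot))\rangle-\langle\bar u_\tau,\Lambda_s(\cdot,\bar b_\tau(\cdot))\rangle$.

Let $\psi_s(y)=\nabla_a\Lambda_s(y,\bar b_\tau(y))$, which is deterministic. In the notation of Step 2 at time $\tau$, Taylor's formula gives
$$I_s=\langle\mu_\tau-\bar u_\tau,\Lambda_s(\cdot,\bar b_\tau(\cdot))\rangle+\frac1N\sum_i\psi_s(Y_i)\cdot\Delta_i+O\Big(\frac{(t-s)^{-1/2}}N\sum_i|\Delta_i|^2\Big).$$
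By (5.3), (4.1) and (4.2), it follows that
$$I_s=\langle\mu_\tau-\bar u_\tau,\phi_s\rangle+\mathcal R_s,\qquad \mathbb E|\mathcal R_s|\le C(t-s)^{-1/2}\,\Theta_N,$$
where
$$\phi_s(y)=\Lambda_s(y,\bar b_\tau(y))+\int\psi_s(x)\cdot K_\varepsilon(x-y)\,\bar u_\tau(x)\,dx.$$
The function $\phi_s$ is deterministic, and $\|\phi_s\|_\infty\le C(t-s)^{-1/2}$ by (K).

Now set
$$a(t)=\sup_{|\phi|\le1}\mathbb E|\langle\mu_t-\bar u_t,\phi\rangle|,\qquad a'(t)=\sup_{|\phi|\le1}|\mathbb E\langle\mu_t-\bar u_t,\phi\rangle|.$$
The first two terms on the right of (5.4) are centred and are $O(N^{-1/2})$ in $L^2$, by independence and (2.7). Therefore
$$a(t)\le C(N^{-1/2}+\Theta_N)+C\int_0^t\frac{a(\tau_s)}{\sqrt{t-s}}\,ds,\qquad a'(t)\le C\Theta_N+C\int_0^t\frac{a'(\tau_s)}{\sqrt{t-s}}\,ds.$$
By exchangeability, $a'(t)=\|u_t^i-\bar u_t\|_{L^1}$. Lemma 6 gives
$$a(t)\le C(N^{-1/2}+\Theta_N),\qquad \|u^i_t-\bar u_t\|_{L^1}\le C\Theta_N.\tag{5.5}$$
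Together with (5.1), this proves Theorem 2. ∎

**Proof of Corollary 3.** Run a scheme with cut-off level $A=A_*+1$, using the same initial data and noise. By Theorem 1(b), it satisfies
$$\sup_t\|K_\varepsilon*\mu_t\|_\infty\le A_*+C(R+\sqrt\eta).$$
For small $\eta$, the cut-off is never active on an event $\{R\le c\}$ with $c>0$ fixed. On this event the two schemes coincide, by induction over the steps.

By Markov's inequality with $m$ large, the complement has probability $O(N^{-j})$ for every $j$. On the complement, the $\|\cdot\|$ error of either scheme is at most $C\varepsilon^{-d}\le CN$, and the error in an observable with $|\phi|\le1$ is bounded. All the stated estimates therefore transfer. ∎

## 6. Coulomb-type kernels and lower bounds

**Proof of Corollary 4.** For $0<\zeta<1$, the bounds on $K$ and $\nabla K$ give
$$|K(x)-K(x')|\le C|x-x'|^\zeta\big(|x|^{1-d-\zeta}+|x'|^{1-d-\zeta}\big).$$
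Both $|x|^{1-d}$ and $|x|^{1-d-\zeta}$ belong to $L^1+L^\infty$, so (K) holds.

Moreover $v=0$, $K_\varepsilon(0)=0$ and $|K_\varepsilon(x)|\le C(|x|+\varepsilon)^{1-d}$. Hence
$$\Theta_N\le\frac CN+C\int_{|x|\le1}\min\Big(\frac{(|x|+\varepsilon)^{2-2d}}N,\ |x|^{1-d}\Big)\,dx.$$
Split the integral at $|x|=N^{-1/(d-1)}$. Uniformly in $\varepsilon$, this gives $\Theta_N\le CN^{-1}\log(2N)$ for $d=2$, and $\Theta_N\le CN^{-1/(d-1)}$ for $d\ge3$.

For $d\ge3$, the first entry of the minimum also gives $\Theta_N\le C\varepsilon^{2-d}/N$. Insert these bounds in Theorem 2. ∎

**Proof of Proposition 5.** Letting $\eta\to0$ in (5.1) shows that $u_t$ is a probability density.

*Part 1.* This is Bakhvalov's argument [17]. Partition $\mathbb R^d$ into $2N$ sets $A_j$, each of $u_t$-mass $1/(2N)$. Let $\phi=\sum_js_j\mathbf 1_{A_j}$, with independent uniform signs $s_j$. At least $N$ of the sets contain no particle. Khintchine's inequality gives
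$$\mathbb E_s|\langle\mu_t-u_t,\phi\rangle|\ge2^{-1/2}\Big(\sum_j\big(\mu_t(A_j)-\tfrac1{2N}\big)^2\Big)^{1/2}\ge(8N)^{-1/2}.$$
Average over the particles, and then fix the best choice of signs.

*Part 2.* This is the classical bias–variance bound for kernel density estimators. Take $K=0$ and $u_0$ Gaussian, so that the $X_t^i$ are i.i.d. with density $u_t$. Let $N$ be large and put $e=\mathbb E\|V_\varepsilon*\mu_t-u_t\|_{L^1}$.

The covariance matrix of $V$ is positive definite. Jensen's inequality and Taylor's formula thus give
$$e\ge\|V_\varepsilon*u_t-u_t\|_{L^1}\ge c\varepsilon^2.$$
By the triangle inequality, $2e\ge\int\mathbb E|S(x)|\,dx$, where $S=V_\varepsilon*(\mu_t-u_t)$. For $|x|\le1$ we have $\mathbb ES^2\ge c(N\varepsilon^d)^{-1}$ and $\mathbb ES^4\le C(N\varepsilon^d)^{-2}$. By Hölder's inequality,
$$\mathbb E|S|\ge(\mathbb ES^2)^{3/2}(\mathbb ES^4)^{-1/2}\ge c(N\varepsilon^d)^{-1/2}.$$
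Hence $e\ge c\max\big(\varepsilon^2,(N\varepsilon^d)^{-1/2}\big)\ge cN^{-2/(d+4)}$.

*Part 3.* The upper bound is Corollary 4. For the lower bound we use the classical second-moment identity.

For small $h$ we have $\bar b=K*\bar u$. Since $K$ is odd and $x\cdot K(x)=\chi_1$ for $x\neq0$, symmetrisation gives $2\int x\cdot\bar b_t\,\bar u_t=\chi_1$. Expanding $\mathbb E|\bar X_{t_{n+1}}|^2$ and summing over $n$, we obtain
$$\int|x|^2\bar u_T=\int|x|^2u_0+(4+\chi_1)T+h\int_0^T\!\!\int|\bar b_{\tau_s}|^2\,\bar u_{\tau_s}\,dx\,ds.$$
Letting $h\to0$ and using (5.1) shows that the first two terms on the right add up to $\int|x|^2u_T$. Consequently
$$\int|x|^2(\bar u_T-u_T)=h\,(I+o(1)),\qquad I=\int_0^T\!\!\int|b_s|^2u_s\,dx\,ds.$$
We have $I>0$. Indeed, $\operatorname{div}b_s=2\pi\chi_1u_s$ and $\operatorname{curl}b_s=2\pi\chi_2u_s$, so $b_s$ cannot vanish identically on the open set $\{u_s>0\}$.

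By (5.1), $|\bar u_T-u_T|\le ChU_T$. Choose a radius $\varrho$, independent of $h$, such that $C\int_{|x|>\varrho}|x|^2U_T\le I/4$. For small $h$ it follows that
$$\varrho^2\,\|\bar u_T-u_T\|_{L^1}\ge hI/2.$$
By (5.5),
$$\mathcal W_T\ge\|u_T^i-u_T\|_{L^1}\ge ch-CN^{-1}\log(2N).$$
By Part 1, the last term is at most a constant times $\mathcal W_T$. Hence $\mathcal W_T\ge c'(h+N^{-1/2})$. ∎

## References

1. N. Cazacu, *Stochastic numerical approximation for nonlinear Fokker–Planck equations with singular kernels*, arXiv:2504.06132.
2. C. Olivera, A. Richard, M. Tomašević, *Quantitative particle approximation of nonlinear Fokker–Planck equations with singular kernel*, arXiv:2011.00537.
3. C. Olivera, A. Richard, M. Tomašević, *Quantitative approximation of the Burgers and Keller–Segel equations by moderately interacting particles*, arXiv:2004.03177.
4. N. Cazacu, A. Richard, M. Tomašević, *Uniform-in-time propagation of chaos for singular $L^k$ interaction kernels with rates*, arXiv:2610.15852.
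5. J. Hu, Y. Yang, L. Chen, Z. Zhang, *Mean-field error bounds for random batch particle systems with mollified Coulomb-type forces*, arXiv:2612.09293.
6. H. Huang, J.-G. Liu, *Discrete-in-time random particle blob method for the Keller–Segel equation and convergence analysis*, Commun. Math. Sci. 15 (2017), 1821–1842.
7. P.-E. Jabin, Z. Wang, *Quantitative estimates of propagation of chaos for stochastic systems with $W^{-1,\infty}$ kernels*, Invent. Math. 214 (2018).
8. D. Bresch, P.-E. Jabin, Z. Wang, *Mean field limit and quantitative estimates with singular attractive kernels*, Duke Math. J. 172 (2023).
9. S. Wang, *Sharp local propagation of chaos for mean field particles with $W^{-1,\infty}$ kernels*, arXiv:2403.13161.
10. Q.-H. Nguyen, S. Serfaty, *Singular mean-field limits via a multiscale mollification metric*, arXiv:2607.10686.
11. N. Frikha, X. Song, *On the convergence of the Euler–Maruyama scheme for McKean–Vlasov SDEs*, arXiv:2503.22226.
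12. B. Jourdain, S. Menozzi, *Convergence rate of the Euler–Maruyama scheme applied to diffusion processes with $L^q$–$L^\rho$ drift coefficient and additive noise*, Ann. Appl. Probab. 34 (2024).
13. D. Talay, L. Tubaro, *Expansion of the global error for numerical schemes solving stochastic differential equations*, Stochastic Anal. Appl. 8 (1990).
14. T. Holland, *A note on the weak rate of convergence for the Euler–Maruyama scheme with Hölder drift*, Stochastic Process. Appl. (2024).
15. D. Lacker, *Hierarchies, entropy, and quantitative propagation of chaos for mean field diffusions*, Probab. Math. Phys. 4 (2023).
16. J. van Neerven, M. Veraar, L. Weis, *Stochastic integration in UMD Banach spaces*, Ann. Probab. 35 (2007).
17. N. S. Bakhvalov, *On the approximate calculation of multiple integrals* (1959); English translation in J. Complexity 31 (2015).
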